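\documentclass[prb,onecolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\me}[1]{\left\langle #1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Absence of magnetization and phase diagram of the long-range Villain model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Villain model with couplings $Jr^{-2-\sigma}$ was introduced by Giachetti, Defenu, Ruffo and Trombettoni. For $1<\sigma<2$ their renormalization-group analysis predicts a magnetized phase, which ends with a jump of the order parameter. We prove that this magnetized phase does not exist. For every $\sigma>1$ and every positive temperature the magnetization vanishes and the spin correlation decays at least as a power law, even though the bare stiffness is infinite for $\sigma\le2$. The order is destroyed by tightly bound vortex pairs. For $1<\sigma\le2$ the low-temperature phase has instead quasi-long-range order, with an activated exponent lying between $e^{-CJ/(\sigma-1)}$ and $e^{-cJ/(\sigma-1)}$. At high temperature the decay is exponential, and the change takes place at temperatures of order $1/(\sigma-1)$. For $\sigma\le1$ the model is magnetized at all temperatures. The threshold for symmetry breaking is therefore $\sigma=1$ rather than $\sigma=2$.
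\end{abstract}

\maketitle

\section{Introduction}

Planar spins with short-range couplings cannot order in two dimensions \cite{MW}. Their correlations decay at least as a power law \cite{MS}, and a Berezinskii--Kosterlitz--Thouless (BKT) transition separates this quasi-long-range order from a disordered phase \cite{KT,FS}. The mechanism is most transparent in the Villain model \cite{Villain,JKKN}, where spin waves and vortices decouple. There the spin waves alone rule out a magnetization. At low temperature the vortices add to the decay exponent a correction which is positive \cite{GS} but exponentially small \cite{PW}.

Couplings decaying as $r^{-2-\sigma}$ with $\sigma<2$ make the spin-wave fluctuations bounded, and the $XY$ model then orders at low temperature \cite{KP}. Whether it also keeps a BKT phase has been much debated \cite{GDRT21,Yao,Walther,G26}. To isolate the role of the vortices, Giachetti, Defenu, Ruffo and Trombettoni \cite{GDRT} defined a long-range Villain model and studied it with the renormalization group (RG). For $1<\sigma<2$ they found that the confining vortex potential $r^{2-\sigma}$ is screened to a logarithm, so that vortices unbind through a BKT mechanism. Radzihovsky and Toner \cite{RT} reached the same conclusion. The phase diagram proposed in Ref.~\cite{GDRT} has quasi-long-range order at low temperature for $\sigma>2$, and order at all temperatures for $\sigma<1$. For $1<\sigma<2$ it has a magnetized phase whose order parameter drops discontinuously at the transition. This magnetized phase is retained in the recent Ref.~\cite{G26}, and true long-range order has also been claimed for a fractional phase action with confined vortices \cite{TS}. We know of no rigorous work on the spin correlations of the model.

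Here we show that the magnetization vanishes at every positive temperature as soon as $\sigma>1$, and we establish the low- and high-temperature behavior for all $\sigma>0$. Bound vortex pairs, which give only a small correction in the short-range model, are responsible for the whole decay exponent when $1<\sigma\le2$. The closest rigorous result is that of Garban and Sep\'ulveda \cite{GS} for nearest neighbors. Their proof uses the independence of the link variables given the angles, which is lost with long-range couplings. Our argument needs neither this independence nor a finite stiffness. A loss of order through phase slips has also been reported for an $XY$ model with phase-conserved noise \cite{slips}.

Section~\ref{sec:def} rewrites the model in terms of nearest-neighbor variables. Section~\ref{sec:mw} proves the absence of magnetization. Section~\ref{sec:pd} adds the remaining bounds and states the phase diagram, Theorem~\ref{thm:main}. Section~\ref{sec:ft} treats the field-theory action of Ref.~\cite{GDRT}. Three technical estimates are proved in the Appendices.

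\section{Definition of the model}
\label{sec:def}

The model of Ref.~\cite{GDRT} has an angle $\theta_x$ on each site of $\Z^2$ and an integer $n_{xy}=-n_{yx}$ on each pair of sites. Its Boltzmann weight is $e^{-H}$, with
\begin{equation}
H=\frac J2\sum_{\{x,y\}}|x-y|^{-2-\sigma}\,(\theta_y-\theta_x-2\pi n_{xy})^2 ,
\label{eq:H}
\end{equation}
so that $J$ is the inverse temperature. The integers are constrained: their sum along a closed polygon equals the total vortex charge on the dual sites it encloses. Ref.~\cite{GDRT} leaves open the treatment of a side passing exactly through a dual site. We settle it by moving all dual sites infinitesimally downward.

The constraint can be solved. We call \emph{links} the nearest-neighbor pairs, orient them along the positive axes, and label each by its midpoint $b$. For functions on links we write $(u,v)=\sum_bu_bv_b$, and $\delta_b$ is the indicator of $b$. The segment from $x$ to $y$ traverses a sequence of unit cells centered at lattice sites. These sites form a staircase path $\gamma_{xy}$, which we regard as a function on links with values $0,\pm1$. No dual site lies between the segment and the staircase, so the constraint is equivalent to $n_{xy}=(n,\gamma_{xy})$. In terms of the link field $v=\nabla\theta-2\pi n$,
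\begin{equation}
H=\frac J2(v,Av),\qquad (v,Av)=\sum_{\{x,y\}}|x-y|^{-2-\sigma}(v,\gamma_{xy})^2 .
\label{eq:A}
\end{equation}
The nearest-neighbor terms give $A\ge1$. In Appendix~\ref{app:kernel} we show that for $\sigma>1$
\begin{equation}
|A_{bb'}|\le a\,(1+|b-b'|)^{-s},
\label{eq:kernel}
\end{equation}
with $s=\min(\sigma,2)$ and $a=C/(s-1)$. Here and below $c,C$ are positive constants which may change from line to line. They are absolute unless they carry a subscript.

We use the boundary condition most favorable to order. Let $\Lambda_L=\{x:\|x\|_\infty\le L\}$, and let $E_L$ be the set of links touching $\Lambda_L$. We set $\theta=0$ outside $\Lambda_L$ and $n_b=0$ for $b\notin E_L$, and keep all pairs of $\Z^2$ in Eq.~\eqref{eq:A}. Then $v$ ranges over the closed additive group
\begin{equation}
\Gamma_L=\{\nabla\tau+2\pi k:\ \tau\in\R^{\Lambda_L},\ k\in\Z^{E_L}\}\subset\R^{E_L}.
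\end{equation}
Integrating over $\theta_x\in[0,2\pi)$ and summing over $n$ gives the translation-invariant measure on $\Gamma_L$. For $x\ne0$ and $\gamma=\gamma_{0x}$, the spin correlation is
\begin{equation}
G_L(x)=\me{\cos(\theta_x-\theta_0)}=\me{e^{i(v,\gamma)}} .
\end{equation}
For $x\notin\Lambda_L$ it equals the magnetization $m_L=\me{\cos\theta_0}$. We write $G_L[B]$ when $JA$ is replaced by another positive definite form $B$.

We need the following inequality of Ginibre type \cite{Ginibre}. For Gaussian weights on general lattices it is due to Regev and Stephens-Davidowitz \cite{RSD}; we recall the proof.

\begin{lemma}\label{lem:mono}
If $0<B\le B'$, then $G_L[B]\le G_L[B']$. Moreover, $G_L[B]$ is nonincreasing in $L$.
\end{lemma}

\begin{proof}
Take independent copies $v,v'$ and put $v_\pm=v\pm v'$. The pair $(v_+,v_-)$ ranges over all pairs lying in a common coset of $2\Gamma_L$ in $\Gamma_L$, with weight $e^{-(v_+,Bv_+)/4}e^{-(v_-,Bv_-)/4}$. For any link function $f$,
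\[
[\cos(v,\gamma)-\cos(v',\gamma)]\,[(v,f)^2-(v',f)^2]=-2F(v_+)F(v_-),\qquad F(u)=(u,f)\sin\tfrac{(u,\gamma)}2 .
\]
The average of the right side is minus a sum of squares, one for each coset. Hence $\cos(v,\gamma)$ and $(v,f)^2$ have nonpositive covariance. Since $(v,(B'-B)v)$ is a sum of terms $(v,f)^2$, linear interpolation from $B$ to $B'$ proves the first claim. For $L'>L$, adding $t\sum_{b\notin E_L}v_b^2$ to the form and letting $t\to\infty$ turns $G_{L'}$ into $G_L$.
\end{proof}

For $\sigma>1$ the limits $G=\lim_LG_L$ and $m=\lim_Lm_L$ therefore exist and are nondecreasing in $J$. They are nonnegative by Eq.~\eqref{eq:dual} below. We measure the decay by
\begin{equation}
\eta_-=\liminf_{|x|\to\infty}\frac{-\ln G(x)}{\ln|x|},\qquad
\eta_+=\limsup_{|x|\to\infty}\frac{-\ln G(x)}{\ln|x|}.
\end{equation}

\section{Vortex pairs and the absence of magnetization}
\label{sec:mw}

Consider first the spin waves. Write $\int_q=\int_{[-\pi,\pi]^2}d^2q/(2\pi)^2$ and $\hat q_\mu=2\sin(q_\mu/2)$, and define
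\begin{equation}
K(q)=\sum_{r\ne0}|r|^{-2-\sigma}(1-\cos q\cdot r),\qquad
W_F(x)=\exp\Big(-\int_q\frac{1-\cos q\cdot x}{F(q)}\Big).
\end{equation}
At fixed vortex charges $v$ is Gaussian, with a covariance that does not depend on the charges. The conditional variance of $(v,\gamma)$ is the supremum of $(\tau_x-\tau_0)^2/[J(\nabla\tau,A\nabla\tau)]$ over $\tau\in\R^{\Lambda_L}$. As $L\to\infty$ it tends to $-2\ln W_{JK}(x)$, so $G\le W_{JK}$. Now $\int_q(1-\cos q\cdot x)/\hat q^2=(2\pi)^{-1}\ln|x|+O(1)$, and $K(q)/q^2$ tends as $q\to0$ to the stiffness $\kappa$ defined below. Hence
\begin{equation}
\eta_-\ge\eta_{\rm sw}=\frac1{2\pi J\kappa},\qquad \kappa=\frac14\sum_{r\ne0}|r|^{-\sigma}.
\label{eq:sw}
\end{equation}
For $\sigma\le2$ we have $\kappa=\infty$ and $\eta_{\rm sw}=0$.

Ref.~\cite{GDRT} obtains a magnetization by identifying $\theta$ with the spin-wave field $\psi$ wherever vortices are irrelevant in the RG sense. A heuristic estimate, not used in the proofs, shows what this misses. For $\sigma>1$ a phase slip $n_b=\pm1$, which is a vortex pair of minimal size, has finite energy. Such slips thus occur with some density $z>0$ per link and sign. The vortex potential suppresses the long-wavelength curl of $n$, but $\theta-\psi$ is governed by the divergence of $n$. One expects $\me{|\theta_q-\psi_q|^2}\simeq8\pi^2z/q^2$, and hence a decay exponent close to $4\pi z$. We now prove a bound of this kind, using only the decay of the kernel.

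\begin{proposition}\label{prop:upper}
Let $A$ be any symmetric positive definite kernel satisfying Eq.~\eqref{eq:kernel} for some $s>0$. Put $R=\min(\|x\|_\infty,L+1)$. Then for all $J>0$
\begin{equation}
|G_L(x)|\le3R^{-\eta_0},\qquad \eta_0=e^{-C_s(1+Ja)} .
\end{equation}
\end{proposition}

The proof applies the Cauchy--Schwarz inequality to a combination of likelihood ratios, as in the variance bounds of Barankin and Hammersley \cite{Barankin,Hammersley}. The combination is a slow rotation, as in the Mermin--Wagner argument, accompanied by signed phase slips. The slips cancel all low powers of $A$, including the first power, which carries the infinite stiffness.

\begin{proof}
\emph{Two identities.} Let $X=e^{i(v,\gamma)}$ and $T_w=\exp[J(w,Av)-\frac J2(w,Aw)]$. For $w\in\Gamma_L$, translation invariance of the reference measure gives $\me{F(v)T_w}=\me{F(v+w)}$. Also $T_wT_{w'}=e^{J(w,Aw')}T_{w+w'}$. Therefore
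\begin{equation}
\me{XT_w}=e^{i(w,\gamma)}G_L(x),\qquad \me{T_wT_{w'}}=e^{J(w,Aw')}\qquad(w,w'\in\Gamma_L).
\label{eq:ident}
\end{equation}

\emph{Rotations with slips.} Fix an integer $N\ge1$ with $s(N+1)>4$. By invertibility of the Vandermonde matrix there are real $\alpha_0,\dots,\alpha_N$ such that
\[
\mu_d:=\delta_{d,1}-\sum_{p=0}^N\alpha_p(2\pi p)^d
\]
vanishes for $0\le d\le N$. There is $\omega=\omega(N)$ with $|\mu_d|\le\omega^d$ for all $d$. On smooth functions of $w\in\R^{E_L}$ define the commuting operators
\begin{equation}
D_bF(w)=\frac{\partial F}{\partial w_b}(w)-\sum_{p=0}^N\alpha_pF(w+2\pi p\,\delta_b),\qquad
D_\tau=\sum_b(\nabla\tau)_bD_b\quad(\tau\in\R^{\Lambda_L}).
\end{equation}
They have three properties.
\begin{enumerate}
\item[(i)] The value of $D_bw_b^d$ at $w=0$ is $\mu_d$.
\item[(ii)] Since $\gamma$ is integer valued and $\sum_p\alpha_p=0$, we have $D_\tau e^{i(w,\gamma)}=i(\tau_x-\tau_0)e^{i(w,\gamma)}$.
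\item[(iii)] $D_\tau$ consists of a derivative along the line $\R\nabla\tau\subset\Gamma_L$ and of translations by elements of $\Gamma_L$. It may thus be applied to identities that hold only on $\Gamma_L$.
\end{enumerate}

\emph{Choice of the rotations.} Let $\rho\ge4$, to be fixed later, and put $M=\lfloor\ln R/(2\ln\rho)\rfloor$. We shall prove $|G_L(x)|\le e^{-M}$, and may assume $M\ge1$. Put $r_k=\rho^k\sqrt R$, so that $r_M\le R$. For $1\le k\le M$ let $\tau^k_y$ equal $1$ for $\|y\|_\infty\le2r_{k-1}$, equal $0$ for $\|y\|_\infty\ge r_k$, and be affine in $\ln\|y\|_\infty$ in between. Then $\tau^k$ is supported in $\Lambda_L$, and
\begin{equation}
\tau^k_0=1,\qquad\tau^k_x=0,\qquad\|\nabla\tau^k\|^2\le C/\ln\rho .
\end{equation}
The supports $S_k$ of the $\nabla\tau^k$ contain at most $CR^2$ links each, and lie at mutual distance at least $\sqrt R$.

Consider the real random variable $Y=D_{\tau^1}\cdots D_{\tau^M}T_w|_{w=0}$. By (ii), (iii) and Eq.~\eqref{eq:ident}, $\me{XY}=(-i)^MG_L(x)$. Since $|X|=1$,
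\begin{equation}
|G_L(x)|^2\le\me{Y^2}.
\label{eq:CS}
\end{equation}

\emph{The second moment.} Apply the operators in both variables to the second identity in Eq.~\eqref{eq:ident}, and expand the exponential. By (i),
\begin{equation}
\me{Y^2}=\sum_{\{b_k,b'_k\in S_k\}}\ \prod_k(\nabla\tau^k)_{b_k}(\nabla\tau^k)_{b'_k}
\sum_{\{\nu_{kl}\ge0\}}\ \prod_{k,l}\frac{(JA_{b_kb'_l})^{\nu_{kl}}}{\nu_{kl}!}\ \prod_k\mu_{d_k}\mu_{d'_k},
\end{equation}
where $d_k=\sum_l\nu_{kl}$ and $d'_k=\sum_l\nu_{lk}$. The last product vanishes unless every $d_k>N$, and its modulus is at most $\prod_k\omega^{2d_k}$. By the multinomial theorem, the sum over $\nu$ is bounded in modulus by
\[
\prod_k\Phi\Big(\omega^2J\sum_l|A_{b_kb'_l}|\Big),\qquad \Phi(u)=\sum_{d>N}\frac{u^d}{d!}\le u^{N+1}e^u .
\]
The separation of the supports gives
\[
\sum_l|A_{b_kb'_l}|\le a\,u(b_k,b'_k),\qquad u(b,b')=(1+|b-b'|)^{-s}+MR^{-s/2}.
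\]
This bound involves only the $k$th pair of links, so the sums factorize:
\begin{equation}
\me{Y^2}\le\prod_{k=1}^M\ \sum_{b,b'\in S_k}|(\nabla\tau^k)_b|\,|(\nabla\tau^k)_{b'}|\ \Phi\big(\omega^2Ja\,u(b,b')\big).
\label{eq:fact}
\end{equation}
Because $M\le\ln R$ and $s(N+1)>4$, we have $u\le C_s$ and
\[
\sum_{b'\in S_k}u(b,b')^{N+1}\le C_s+C_sR^2\big(R^{-s/2}\ln R\big)^{N+1}\le C_s .
\]
The symmetric matrix $\Phi(\omega^2Ja\,u(b,b'))$ therefore has row sums at most $e^{C_s(1+Ja)}$. Each factor in Eq.~\eqref{eq:fact} is at most this number times $\|\nabla\tau^k\|^2$, hence at most $e^{C'_s(1+Ja)}/\ln\rho$.

Choose $\ln\rho=e^{2+C'_s(1+Ja)}$. Then $\me{Y^2}\le e^{-2M}$, and Eq.~\eqref{eq:CS} gives $|G_L(x)|\le e^{-M}\le3R^{-1/(2\ln\rho)}$.
\end{proof}

Taking $x\notin\Lambda_L$ gives $m_L\le3(L+1)^{-\eta_0}$. Thus $m=0$ for every $\sigma>1$ and every $J$.

The conclusion does not depend on our boundary condition. Freezing another exterior configuration only adds a term $(h,v)$ to $H$. If $T_w$ is multiplied by $e^{(h,w)}$, then Eq.~\eqref{eq:ident} holds with $G_L(x)$ replaced by $\me X$, and the rest of the proof is unchanged.

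\section{Phase diagram of the model}
\label{sec:pd}

To bound $G$ from below we compare with the nearest-neighbor Villain model at inverse temperature $\beta$, whose correlation is $G^{\rm nn}_\beta=\lim_LG_L[\beta]$. We use the following known result. There is $\beta_0$ such that, for $\beta\ge\beta_0$,
\begin{equation}
G^{\rm nn}_\beta(x)\ge|x|^{-\frac1{2\pi\beta}-\varepsilon(\beta)+o(1)}\qquad(|x|\to\infty).
\label{eq:nn}
\end{equation}
Fr\"ohlich and Spencer \cite{FS} proved this with $\varepsilon(\beta)=o(1/\beta)$; see the formulation in Ref.~\cite{GS}. Park and Wu \cite[Theorem 1.1]{PW} proved that for large $\beta$ the correlation is asymptotic to a constant times $|x|^{-1/(2\pi\beta_{\rm eff})}$, with $\beta_{\rm eff}=\beta+O(e^{-c\beta})$. We may therefore take $\varepsilon(\beta)=e^{-c\beta}$, and this is our only use of Ref.~\cite{PW}. These results concern limits of free boxes. They carry over to aligned boundaries by the argument of Lemma~\ref{lem:mono}.

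Let $P$ be the orthogonal projection of square-summable link functions onto the closure of the finitely supported gradients, and let $Q=1-P$. In Fourier space $P$ projects onto the direction of $\hat q$.

\begin{proposition}\label{prop:lower}
Suppose that $JA\ge BP+\beta Q$, where $\beta\ge\beta_0$ and $B=B(q)$ is an even scalar Fourier multiplier with $\inf B>0$. Then
\begin{equation}
G(x)\ge W_{B\hat q^2}(x)\,|x|^{-\varepsilon(\beta)+o(1)} .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $B$ is bounded. Let $P_{L'}$ be the projection onto $\nabla\R^{\Lambda_{L'}}$, and put $B_{L'}=P_{L'}BP_{L'}+\beta(1-P_{L'})$. Since $P_{L'}\to P$ strongly, Lemma~\ref{lem:mono} gives, at fixed $L$,
\[
G_L[JA]\ge G_L[BP+\beta Q]=\lim_{L'}G_L[B_{L'}]\ge\limsup_{L'}G_{L'}[B_{L'}].
\]
On $\Gamma_{L'}$ with the form $B_{L'}$, the components $P_{L'}v$ and $(1-P_{L'})v$ are independent. The law of the second does not depend on $B$, so it is the same as in the nearest-neighbor model, where $B=\beta$. The first is Gaussian, and as in Sec.~\ref{sec:mw} its contribution to $\me{e^{i(v,\gamma)}}$ tends to $W_{B\hat q^2}(x)$. Hence
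\[
G(x)\ge W_{B\hat q^2}(x)\,G^{\rm nn}_\beta(x)/W_{\beta\hat q^2}(x).
\]
Truncating $B$ and using monotone convergence extends this to unbounded $B$. Now insert Eq.~\eqref{eq:nn} and $W_{\beta\hat q^2}(x)=|x|^{-1/(2\pi\beta)+o(1)}$.
\end{proof}

The required bounds on $A$ are proved in Appendix~\ref{app:fourier}.

\begin{lemma}\label{lem:symbol}
\emph{(a)} There is an even scalar multiplier $\lambda(q)\ge1$ with $A\ge\lambda$ and $\liminf_{q\to0}\lambda(q)\ge\kappa$. For $\sigma<2$, $\lambda(q)\ge c|q|^{\sigma-2}$.

\emph{(b)} For $1<\sigma\le3/2$, $A\ge c\,Q/(\sigma-1)$.

\emph{(c)} For $0<\sigma\le1$, $(v,Av)=\infty$ unless $Qv=0$.
\end{lemma}

At high temperature the usual expansion is not available, because the kernel $A$ is not summable for $\sigma\le2$. Appendix~\ref{app:high} gives a contour argument for the dual currents instead.

\begin{proposition}\label{prop:high}
Let $A$ be symmetric and positive definite, and satisfy Eq.~\eqref{eq:kernel} with $1<s\le2$. If $Ja\le c$, then $G_L(x)\le C_se^{-c_sR}$, with $R$ as in Proposition~\ref{prop:upper}.
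\end{proposition}

Together these results give the phase diagram.

\begin{theorem}\label{thm:main}
For $\sigma>1$ put $g=J/\min(\sigma-1,1)$. There are absolute constants $c,C$ for which the model \eqref{eq:H} behaves as follows.
\begin{itemize}
\item For all $\sigma>1$ and $J>0$, the magnetization vanishes and
\begin{equation}
G(x)\le3\,\|x\|_\infty^{-\eta_0},\qquad\eta_0=e^{-C(1+g)} .
\end{equation}
If $g\le c$, then $G$ decays exponentially.
\item For $\sigma>2$ and $g\ge C$ there is quasi-long-range order governed by the spin waves:
\begin{equation}
\frac1{2\pi J\kappa}\le\eta_-\le\eta_+\le\frac1{2\pi J\kappa}+e^{-cJ}.
\end{equation}
\item For $1<\sigma\le2$ and $g\ge C$ there is quasi-long-range order with an activated exponent:
\begin{equation}
e^{-CJ/(\sigma-1)}\le\eta_-\le\eta_+\le e^{-cJ/(\sigma-1)}.
\label{eq:act}
\end{equation}
\item For $0<\sigma\le1$ there are no vortices, and for every $J>0$
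\begin{equation}
m=\exp\Big(-\frac1{2J}\int_q\frac1{K(q)}\Big)>0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\sigma>1$. Equation~\eqref{eq:kernel} holds with $Ja=Cg$ and $s=\min(\sigma,2)$, and hence also with the same $a$ and $s=1$. Proposition~\ref{prop:upper} with $s=1$ and Proposition~\ref{prop:high} give the first item. Together with Eq.~\eqref{eq:sw}, this gives the lower bounds on $\eta_-$.

For the upper bounds on $\eta_+$ we use Proposition~\ref{prop:lower}. If $\sigma\ge3/2$, Lemma~\ref{lem:symbol}(a) allows $B=J\lambda$ and $\beta=J\ge g/2$. Since $\liminf_{q\to0}\lambda\ge\kappa$, we have $W_{B\hat q^2}(x)\ge|x|^{-\eta_{\rm sw}+o(1)}$. If $1<\sigma\le3/2$, averaging the bounds (a) and (b) allows $B=J\lambda/2$ and $\beta=cg$. In this case $W_{B\hat q^2}$ is bounded away from zero. In both cases $\eta_+\le\eta_{\rm sw}+e^{-cg}$ for $g\ge C$.

For $\sigma\le1$, Lemma~\ref{lem:symbol}(c) shows that a field of finite energy has zero curl. As it vanishes outside $E_L$, it equals $\nabla\psi$ with $\psi\in\R^{\Lambda_L}$, and $\theta=\psi$ modulo $2\pi$. The field $\psi$ is Gaussian, and $\me{\psi_0^2}\to\int_q1/(JK)$. The integral is finite because $K\ge\lambda\hat q^2\ge c|q|^\sigma$.
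\end{proof}

Let $J_-$ be the supremum of the couplings at which $G$ decays exponentially, and $J_+$ the infimum of those at which $\eta_+<\infty$. Monotonicity in $J$ and Theorem~\ref{thm:main} give
\begin{equation}
c\,(\sigma-1)\le J_-\le J_+\le C\,(\sigma-1)\qquad(1<\sigma\le2).
\end{equation}
A phase transition thus exists. With either definition its temperature diverges as $\sigma\to1^+$, as predicted in Ref.~\cite{GDRT}, and the divergence has exactly the order $1/(\sigma-1)$.

\section{The field-theory action}
\label{sec:ft}

Ref.~\cite{GDRT} also describes the model by the action $J\int d^2q\,q^{\sigma-2}|\hat v(q)|^2$, with the curl of $v$ quantized. Its direct lattice regularization keeps the group $\Gamma_L$ and replaces $A$ by the scalar multiplier $|\hat q|^{\sigma-2}$.

\begin{theorem}
Let $A=|\hat q|^{\sigma-2}$ with $0<\sigma<2$. For every $J>0$ we have $m=0$ and $\eta_-\ge e^{-C_\sigma(1+J)}$. For $J\ge C$ we have $\eta_+\le e^{-cJ}$, and for $J\le c$ the correlation decays exponentially.
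\end{theorem}

\begin{proof}
The lattice heat kernel $p_t(y)=\int_qe^{iq\cdot y-t\hat q^2}$ obeys the standard bound $0\le p_t(y)\le C/(1+t+|y|^2)$. The kernel of $A$ vanishes between perpendicular links. Between parallel links at separation $y$ it equals
\[
\frac1{\Gamma(1-\sigma/2)}\int_0^\infty t^{-\sigma/2}p_t(y)\,dt\le C_\sigma(1+|y|)^{-\sigma}.
\]
So Proposition~\ref{prop:upper} applies with $s=\sigma$. Since $\hat q^2\le8$, Proposition~\ref{prop:lower} applies with $B=J|\hat q|^{\sigma-2}$ and $\beta=J/8$, and $W_{B\hat q^2}$ is bounded away from zero. Exponential decay is proved at the end of Appendix~\ref{app:high}.
\end{proof}

The absence of order is therefore not an accident of the staircase geometry. For this action it extends to $\sigma\le1$, where a phase slip still has finite energy. The model \eqref{eq:H} is ordered in that range because its slips cost infinite energy.

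\section{Conclusions}

The long-range Villain model breaks its $O(2)$ symmetry at positive temperature if and only if $\sigma\le1$. This confirms the phases proposed in Ref.~\cite{GDRT} for $\sigma<1$ and $\sigma>2$, settles the marginal cases $\sigma=1$ and $\sigma=2$, and corrects the range $1<\sigma<2$. In that range there is no jump of the magnetization, so the proposed analogy with the order parameter of the $1/r^2$ Ising chain does not hold. The conclusion that the Villain and $XY$ models differ there becomes stronger: at low temperature the $XY$ model is magnetized \cite{KP} and the Villain model is not.

By Eq.~\eqref{eq:act}, the power law changes $G$ appreciably only when $\ln|x|$ changes by an amount exponentially large in $J$. We therefore expect a finite sample at low temperature to look magnetized.

Our results are compatible with the BKT unbinding found by RG methods \cite{GDRT,RT}, but they do not determine the critical behavior. We have not proved that $J_-=J_+$, that $\eta_-=\eta_+$, or that the correlation length has an essential singularity.

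\appendix

\section{Decay of the kernel}
\label{app:kernel}

Let $s=\min(\sigma,2)>1$. By Eq.~\eqref{eq:A}, $|A_{bb'}|$ is at most the sum of $|r|^{-2-s}$ over the pairs $\{x,x+r\}$ whose staircase contains both $b$ and $b'$. A staircase has $|r_1|+|r_2|$ links, so for each $r$ at most $2|r|$ translates contain $b$. This gives $|A_{bb'}|\le C/(s-1)$, which suffices when $D=|b-b'|<2$.

Let $D\ge2$. Each link of a staircase has its midpoint within $1/2$ of the segment. Hence $b-b'$ lies within distance $1$ of the segment $[-r,r]$. It follows that $|r|\ge D/2$, and that the sine of the angle between $r$ and $b-b'$ is at most $1/D$. For $\ell\ge D$, the admissible $r$ with $|r|\le\ell$ lie in a rectangle of sides $2\ell$ and $2\ell/D$, so there are at most $C\ell^2/D$ of them. Summing over the shells $\ell/2\le|r|\le\ell$ with $\ell=2^kD$,
\[
|A_{bb'}|\le\frac CD\sum_{k\ge0}(2^kD)^{1-s}\le\frac C{s-1}D^{-s}.
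\]

\section{Proof of Lemma~\ref{lem:symbol}}
\label{app:fourier}

Set $\hat v_\mu(q)=\sum_bv_be^{-iq\cdot b}$, summed over the links of direction $\mu$, and write $\gamma_r=\gamma_{0r}$. By Parseval's identity,
\begin{equation}
(v,Av)=\int_q\mathcal A_q(\hat v(q)),\qquad
\mathcal A_q(\xi)=\frac12\sum_{r\ne0}|r|^{-2-\sigma}\big|\overline{\hat\gamma_r(q)}\cdot\xi\big|^2\in[0,\infty].
\end{equation}
The function $\sqrt{\mathcal A_q}$ on $\mathbb C^2$ satisfies the triangle inequality.

\emph{Part (a).} Let $\lambda(q)=\inf_{|\xi|=1}\mathcal A_q(\xi)$. The terms with $|r|=1$ give $\lambda\ge1$. We have $\hat\gamma_r(0)=r$ and $|\hat\gamma_r(q)-r|\le\sqrt2\,|q||r|^2$. Keeping only $|r|\le\ell$ and using the triangle inequality,
\[
\sqrt{\lambda(q)}\ge(1-2|q|\ell)\sqrt{\kappa_\ell},\qquad\kappa_\ell=\frac14\sum_{0<|r|\le\ell}|r|^{-\sigma}.
\]
Letting $q\to0$ and then $\ell\to\infty$ gives $\liminf\lambda\ge\kappa$. For $\sigma<2$ and $|q|\le1/4$, the choice $\ell=1/(4|q|)$ gives $\lambda\ge c|q|^{\sigma-2}$. For larger $q$ this follows from $\lambda\ge1$.

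\emph{Long bonds nearly perpendicular to $q$.} Let $\sigma\le3/2$ and $q\ne0$. Suppose $|q_2|\ge|q_1|$; the other case is identical with the axes exchanged. For each integer $k\ge1/|q|$ there are at least $\pi/(2|q|)$ integers $l$ such that $r=(k,l)$ has $|q\cdot r|\le\pi/2$. All these vectors satisfy $|r|\le5k$.

The horizontal links of $\gamma_r$ have midpoints $(X_p,[Y_p])$ for $1\le p\le k$, where $X_p=p-\frac12$ and $Y_p=X_pl/k$. Here $[\cdot]$ is the nearest integer, with all ties broken in the same direction. Thus
\[
\hat\gamma_{r,1}(q)=\sum_{p=1}^ke^{-i(q\cdot r)X_p/k}\,e^{-iq_2([Y_p]-Y_p)} .
\]
Put $k'=k/\gcd(k,l)$. The numbers $[Y_p]-Y_p$ run equally often through $k'$ consecutive terms of a progression of step $1/k'$. The mean over $p$ of the second factor therefore has modulus
\[
\frac{|\sin(q_2/2)|}{k'\,|\sin(q_2/2k')|}\ge\frac2\pi .
\]
The first factor differs from $e^{-iq\cdot r/2}$ by at most $\frac\pi2|X_p/k-\frac12|$, whose mean is at most $\pi/8$. Hence $|\hat\gamma_r(q)|\ge(2/\pi-\pi/8)k\ge k/5$, and
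\begin{equation}
\mathcal T(q):=\frac12\sum_{r\ne0}|r|^{-2-\sigma}|\hat\gamma_r(q)|^2\ge\frac c{|q|}\sum_{k\ge1/|q|}k^{-\sigma}.
\label{eq:trace}
\end{equation}

\emph{Parts (b) and (c).} Let $u_\parallel=\hat q/|\hat q|$, let $u_\perp$ be a real unit vector orthogonal to it, and write $\xi=\xi_\parallel u_\parallel+\xi_\perp u_\perp$. Then $\mathcal T=\mathcal A_q(u_\parallel)+\mathcal A_q(u_\perp)$. Since $|\hat\gamma_r\cdot\hat q|=|e^{iq\cdot r}-1|$, the first term equals $K(q)/\hat q^2$ and is finite. Moreover,
\begin{equation}
|\xi_\perp|\sqrt{\mathcal A_q(u_\perp)}\le\sqrt{\mathcal A_q(\xi)}+|\xi|\sqrt{\mathcal A_q(u_\parallel)} .
\label{eq:tri}
\end{equation}
For $\sigma\le1$ the sum in Eq.~\eqref{eq:trace} diverges. Then $\mathcal A_q(\xi)=\infty$ whenever $\xi_\perp\ne0$, which proves (c).

For $1<\sigma\le3/2$, the inequality $1-\cos t\le\min(2,t^2)$ gives $K\le C|q|^\sigma$. By (a), $|\xi|^2\mathcal A_q(u_\parallel)\le C\mathcal A_q(\xi)$. With Eq.~\eqref{eq:tri} this yields $|\xi_\perp|^2\mathcal T(q)\le C\mathcal A_q(\xi)$. Finally Eq.~\eqref{eq:trace} gives $\mathcal T\ge c|q|^{\sigma-2}/(\sigma-1)\ge c/(\sigma-1)$, which proves (b).

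\section{Exponential decay at high temperature}
\label{app:high}

We prove Proposition~\ref{prop:high}, and may assume $R\ge2$.

\emph{Dual currents.} Restrict $A$ and $\gamma$ to $E_L$. Let $\Gamma^*$ be the lattice of integer currents on $E_L$ with zero divergence at every site of $\Lambda_L$. For any real link function $h$, Poisson summation gives
\begin{equation}
\me{e^{i(v,h)}}=\frac{\Theta(h)}{\Theta(0)},\qquad\Theta(h)=\sum_{j\in\Gamma^*+h}e^{-(j,A^{-1}j)/2J}.
\label{eq:dual}
\end{equation}
In particular $\Theta(h)\le\Theta(0)$. Give each $j\in\Gamma^*+\gamma$ the weight $e^{-(j,A^{-1}j)/2J}/\Theta(0)$, so that the total weight is $G_L(x)$. Completing the square, as in Banaszczyk's lattice estimates \cite{Ban}, the weighted sum of $e^{(j,f)}$ equals
\[
e^{J(f,Af)/2}\,\Theta(\gamma-JAf)/\Theta(0)\le e^{J(f,Af)/2}.
\]
Rescaling $f$ and optimizing, we obtain for $t>0$
\begin{equation}
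\text{weight of }\{j:(j,f)\ge t\}\le\exp\Big(-\frac{t^2}{2J(f,Af)}\Big).
\label{eq:tail}
\end{equation}

\emph{Every current has a long wall.} Extend $j\in\Gamma^*+\gamma$ by zero. Let $\mathbf j(y)\in\Z^2$ collect its values on the two links leaving $y$ in the positive directions. Call a dual edge a \emph{wall} if it separates neighbors with different values of $\mathbf j$. The divergence
\[
\operatorname{div}j(y)=\sum_{\mu=1,2}[\,\mathbf j_\mu(y)-\mathbf j_\mu(y-\hat\mu)\,]
\]
involves only jumps across dual edges incident to $y^*=y-(\frac12,\frac12)$.

Let $\mathcal C$ be the connected component of walls at $0^*$. Keep the jumps of $\mathbf j$ across $\mathcal C$ and set all other jumps to zero. Around each dual site either all jumps are kept or none is. The kept jumps are therefore those of a finitely supported field. Its divergence equals $\operatorname{div}j(y)$ if $y^*\in\mathcal C$, vanishes otherwise, and sums to zero. Since $\operatorname{div}j(0)=1$, the component $\mathcal C$ contains a second point $y^*$ with $\operatorname{div}j(y)\ne0$. Then $y=x$ or $y\notin\Lambda_L$. So a path of walls starts at $0^*$ and reaches sup-norm distance $R$.

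\emph{Well-separated points on the wall.} We use a dyadic selection of the kind employed in correlated percolation \cite{Rath,PR}. Put
\[
\Delta_k=\big\lceil(2^k(k+1)^2)^{1/s}\big\rceil,\qquad\ell_0=0,\qquad\ell_{k+1}=2\ell_k+\Delta_k .
\]
Then $\ell_k\le2^kk^3$. Because $s>1$, also $\ell_k\le C_s2^k$.

A $k$-path is a dual path stopped when it first reaches sup-norm distance $\ell_k$ from its starting point. We select $2^k$ of its points recursively. For $k=0$ we take its only point. A $(k+1)$-path begins with a $k$-path, and so does its reversal; we take the union of their two selections. These two $k$-paths are at distance at least $\Delta_k$. Hence, for any point $z$ of the selection $S$ of an $n$-path,
\begin{equation}
\sum_{z'\in S}(1+|z-z'|)^{-s}\le1+\sum_{k\ge0}2^k\Delta_k^{-s}\le3 .
\label{eq:spread}
\end{equation}
Let $\mathcal N_k$ be the number of possible selections for a given starting point. The endpoint of a $(k+1)$-path has at most $8\ell_{k+1}$ positions, so $\mathcal N_{k+1}\le8\ell_{k+1}\mathcal N_k^2$. It follows that $\ln\mathcal N_n\le2^n\sum_{k\ge1}2^{-k}\ln(8\ell_k)\le C2^n$.

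\emph{Energy against entropy.} Take the largest $n$ with $\ell_n\le R-2$, and select $S$ from an $n$-path of walls starting at $0^*$. Each $z\in S$ touches a wall. So $(j,f_z)\ge1$ for one of $16$ functions $f_z=\pm(\delta_b-\delta_{b'})$, where $b,b'$ are parallel links leaving adjacent corners of the plaquette centered at $z$. These links belong to $E_L$ by the choice of $n$.

The sum $f=\sum_{z\in S}f_z$ satisfies $(j,f)\ge2^n$. It belongs to a family of at most $e^{C2^n}$ functions which does not depend on $j$. By Eqs.~\eqref{eq:kernel} and \eqref{eq:spread},
\begin{equation}
(f,Af)\le Ca\,2^n .
\label{eq:fAf}
\end{equation}
Summing Eq.~\eqref{eq:tail} over the family,
\[
G_L(x)\le\exp\Big[2^n\Big(C-\frac c{Ja}\Big)\Big]\le e^{-2^n}
\]
when $Ja$ is below an absolute constant. Since $R-2<\ell_{n+1}\le C_s2^n$, Proposition~\ref{prop:high} follows.

\emph{The action of Sec.~\ref{sec:ft}.} The kernel bound entered only through Eq.~\eqref{eq:fAf}. For $A=|\hat q|^{\sigma-2}$, make the selection with $s=2$. Each wall is used by at most two points of $S$. Each of the two components of $f$ is therefore the divergence of a function of squared norm at most $2^{n+1}$. Hence $(f,Af)\le C2^n\sup_q|\hat q|^\sigma\le C2^n$, and the same conclusion holds for all $0<\sigma<2$.

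\end{document}
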